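\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Solving simple stochastic games by counting up to the denominator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ibsen-Jensen and Miltersen proved that the values of a simple stochastic game
with $n$ positions, $r$ of them coin toss positions, can be computed in time
$O(r2^r(r\log r+n))$. Their proof rests on a convergence rate for value
iteration, which they obtain by extremal combinatorics. We give a short proof of
the stronger bound $O(2^r n)$. The algorithm keeps an integer counter at each
position, and changes a counter only by adding one to it. Its analysis needs no
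convergence rate, no estimate of rounding errors and no rational reconstruction.
\end{abstract}

\section{Introduction}

A \emph{simple stochastic game}, as defined by Condon~\cite{Condon}, is played
by moving a pebble in a directed multigraph $G$ whose vertices
$V=\{0,1,\dots,n\}$ are called \emph{positions}. Position $0$ is called GOAL and
has no outgoing arcs. Every other position $k$ has two outgoing arcs, leading to
its \emph{successors} $k'$ and $k''$; loops and parallel arcs are allowed. These
$n$ positions are split into three sets. The next arc is chosen by player Max at
positions of $V_1$, by player Min at positions of $V_2$, and by a fair coin at
the \emph{coin toss positions} $V_R$. We put $r=|V_R|$. Max wins if the pebble
ever arrives at GOAL, and Min wins otherwise.

A \emph{strategy} tells a player how to move, possibly at random, after each
history. It is \emph{positional} if it always uses one fixed arc at each of the
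player's positions. Write $u^k(\sigma,\tau)$ for the probability that Max wins
from position $k$ when Max follows $\sigma$ and Min follows $\tau$. By the
theorem of Liggett and Lippman~\cite{LL}, there are positional strategies
$\sigma^*,\tau^*$ such that
\begin{equation}\label{eq:saddle}
u^k(\sigma,\tau^*)\;\le\;u^k(\sigma^*,\tau^*)\;\le\;u^k(\sigma^*,\tau)
\qquad\text{for all positions $k$ and all strategies $\sigma,\tau$.}
\end{equation}
The number $v_k=u^k(\sigma^*,\tau^*)$ is the \emph{value} of $k$, and
\emph{quantitatively solving} the game means computing the vector $v$ exactly.
This classical theorem, which underlies the definition of the problem, is the
only result about games that we quote without proof and use.

Gimbert and Horn~\cite{GH} showed that time $r!\,n^{O(1)}$ suffices, and
Chatterjee, de Alfaro and Henzinger~\cite{CAH} obtained $2^{O(r)}n^{O(1)}$ by
strategy iteration. Ibsen-Jensen and Miltersen~\cite[Theorem~1]{IM} then proved
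the bound $O(r2^r(r\log r+n))$, for unit cost arithmetic on numbers of
$\Theta(r)$ bits. They run value iteration, solving a deterministic game in each
step, and determine its convergence rate by transforming an arbitrary game into
an extremal one. They then bound the accumulated rounding error and recover the
values by a search for nearby fractions. (A more direct argument in their paper
loses a factor $r$.) Later, Auger, Badin de Montjoye and Strozecki~\cite{ABS}
proved that a large family of strategy improvement algorithms needs only
$2^rn^{O(1)}$ iterations, each of which computes a best reply. In this paper we
prove the following.

\begin{theorem}\label{thm:main}
If arithmetic on integers of at most $2r+2$ bits has unit cost, then a simple
stochastic game with $n$ non-terminal positions, $r$ of them coin toss
positions, can be quantitatively solved in time $O(2^r n)$.
\end{theorem}

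This implies the theorem of Ibsen-Jensen and Miltersen, for the same games and
in the same model of computation, and improves their bound by a factor of at
least $r$.

The idea is as follows. Suppose that reaching GOAL pays $N$ rather than $1$. The
values are then $Nv$, and they form the least solution of a system of monotone
inequalities. The least \emph{integer} solution is at least $Nv$, and it equals
$Nv$ when $N$ is a common denominator of the values. This happens for some
$N\le 2^r$. We do not know which $N$, but the least integer solution grows with
$N$, so a single pass of counting upwards visits all the candidates.

The ingredients are known. The description of $v$ as a least solution
(Lemma~\ref{lem:least}) is standard. The bound $2^r$ on the common denominator
(Lemma~\ref{lem:denominator}) is due to Skomra~\cite{Skomra} and, independently,
to Auger \emph{et al.}~\cite{ABS}. Finding a least integer solution by repairing
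violated inequalities, and charging the work to incoming arcs, is the lifting
method of Jurdzi\'nski~\cite{Jur} for parity games and of Brim
\emph{et al.}~\cite{Brim} for energy games. Rounded versions of such systems
appear in discrete bidding games~\cite{DP} and in approximations of the values
of stochastic games~\cite{EPRY,OpenAI}. For Markov chains, Engel's probabilistic
abacus~\cite{Engel} finds exact absorption probabilities by adding chips one at
a time. The step that we have not found in earlier work is to sweep through all
possible denominators with one increasing integer vector, so that the exact
values appear along the way.

There has recently been great progress on the problem without the parameter $r$.
Quasipolynomial algorithms were given by OpenAI~\cite{OpenAI} and by Soleymani
and Farina~\cite{SF}. Lu, Xiao and Fang~\cite[Section~3.3]{LXF}, adapting a
further construction of OpenAI, present a polynomial time method for approximate
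fixed points of maps that are nonexpansive in the maximum norm, a problem to
which simple stochastic games reduce. Those arguments are much longer than the
one below, and we use none of them.

\subsection{Organization of paper}

Section~\ref{sec:alg} gives the algorithm, bounds its running time, and derives
its correctness from the bound on the common denominator. That bound is proved
in Section~\ref{sec:den}. The Conclusions add a stopping rule, which is not
needed for Theorem~\ref{thm:main}.

\section{The algorithm}\label{sec:alg}

\subsection{Description of the algorithm}\label{sec:desc}

For a real vector $x$ indexed by $V$ and a position $k\ge1$, let
\[
F_k(x)=
\begin{cases}
\max(x_{k'},x_{k''}) & \text{if } k\in V_1,\\
\min(x_{k'},x_{k''}) & \text{if } k\in V_2,\\
(x_{k'}+x_{k''})/2   & \text{if } k\in V_R.
\end{cases}
\]
We compare vectors entry by entry. Note that $x\le y$ implies
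$F_k(x)\le F_k(y)$.

\begin{definition}
A \emph{supersolution} is a vector $y\ge0$ such that $y_k\ge F_k(y)$ for all
$k\ge1$.
\end{definition}

Constant non-negative vectors are supersolutions, and so are positive multiples
of supersolutions. Our method is Algorithm~\ref{alg:count}. We call the entries
of $x$ \emph{counters} and the passes through the outer loop \emph{rounds}. The
counters are never reset.

\begin{algorithm}[ht]
$x\leftarrow(0,\dots,0)$;\quad $w\leftarrow(1,\dots,1)$\;
\For{$N=1,2,\dots,2^r$}{
  $x_0\leftarrow N$\;
  \While{some position $k\ge1$ has $x_k<F_k(x)$}{
    $x_k\leftarrow x_k+1$\;
  }
  $w_k\leftarrow\min(w_k,\,x_k/N)$ for all $k\in V$\;
}
\Return{$w$}
\caption{Solving a simple stochastic game by counting}
\label{alg:count}
\end{algorithm}

One invariant yields both the running time and half of the correctness proof.

\begin{lemma}\label{lem:ceiling}
Let $y$ be an integer supersolution. Then $x\le y$ throughout every round
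$N\le y_0$.
\end{lemma}

\begin{proof}
At the start $x=0\le y$, and setting $x_0$ to $N\le y_0$ preserves $x\le y$. If
$x\le y$ and the inner loop is about to increase $x_k$, then
\[
x_k<F_k(x)\le F_k(y)\le y_k .
\]
Since $x_k$ and $y_k$ are integers, $x_k+1\le y_k$.
\end{proof}

We can now bound the running time. By Lemma~\ref{lem:ceiling} with
$y=(N,\dots,N)$, each counter is increased at most $N$ times during the first
$N$ rounds. In particular, every round ends. After computing the predecessors of
all positions in time $O(n)$, we maintain a doubly linked list of the positions
$k$ with $x_k<F_k(x)$. When a counter $x_j$ is increased (including $x_0$), only
$j$ and its predecessors can enter or leave this list. The increase therefore
costs $O(1+d_j)$, where $d_j$ is the in-degree of $j$. As $\sum_j d_j=2n$, and
updating $w$ costs $O(n)$ per round, the first $N$ rounds take time $O(Nn)$. The
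whole algorithm thus takes time $O(2^rn)$. Each $w_k$ is stored as a pair of
integers of size at most $2^r$, and fractions are compared by cross
multiplication, so $2r+2$ bits suffice for all arithmetic on counters and
fractions.

\subsection{Proof of correctness of the algorithm}\label{sec:correct}

We need two facts about the value vector.

\begin{lemma}\label{lem:least}
The vector $v$ is a supersolution. Every supersolution $y$ satisfies
$y\ge y_0v$.
\end{lemma}

\begin{proof}
Conditioning on the first move under $\sigma^*,\tau^*$ gives $v_k=F_k(v)$ for
$k\in V_R$ and $v_k\ge F_k(v)$ for $k\in V_2$. From $k\in V_1$, Max may move to
either successor $j$ and follow $\sigma^*$ afterwards. Against $\tau^*$ this
wins with probability $v_j$, so $v_j\le v_k$ by~\eqref{eq:saddle}. Hence $v$ is
a supersolution.

Given a supersolution $y$, let $\tau$ be a positional strategy for Min that
always moves to a successor with the smallest entry in $y$. Start in $k$, play
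$\sigma^*$ against $\tau$, and let $X_t$ be the position after $t$ moves, with
the pebble staying at GOAL once it is there. Because $y$ is a supersolution, no
move increases the expectation of $y_{X_t}$. As $y\ge0$, we get
\[
y_k\;\ge\;\mathbb E[y_{X_t}]\;\ge\;y_0\Pr[X_t=0].
\]
Letting $t\to\infty$ and using~\eqref{eq:saddle} gives
$y_k\ge y_0\,u^k(\sigma^*,\tau)\ge y_0v_k$.
\end{proof}

\begin{lemma}\label{lem:denominator}
There is an integer $q$ with $1\le q\le2^r$ such that $qv$ is an integer vector.
\end{lemma}

Lemma~\ref{lem:denominator} is proved in Section~\ref{sec:den}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The time bound was shown in Section~\ref{sec:desc}. At the end of round $N$, the
vector $x$ is a supersolution with $x_0=N$, so $x/N\ge v$ by
Lemma~\ref{lem:least}. Hence $w\ge v$ at all times.

Let $q$ be as in Lemma~\ref{lem:denominator}. Then $qv$ is an integer
supersolution with $qv_0=q$, so $x\le qv$ at the end of round $q$ by
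Lemma~\ref{lem:ceiling}. From then on $w\le v$. The algorithm therefore returns
$v$.
\end{proof}

\section{A bound on the common denominator}\label{sec:den}

The proofs of Lemma~\ref{lem:denominator} in \cite{Skomra,ABS} count spanning
trees. We use instead a classical determinant inequality for substochastic
matrices, and include its proof.

\begin{proof}[Proof of Lemma~\ref{lem:denominator}]
The strategies $\sigma^*,\tau^*$ turn the game into a Markov chain in which GOAL
is absorbing. Let $P$ be its transition matrix, and let
$U=\{k\ge1: v_k>0\}$. For $S\subseteq U$, let $P_S$ be the submatrix of $P$ with
rows and columns in $S$, and put $D(S)=\det(I-P_S)$, with $D(\emptyset)=1$.

We claim that $0<D(S)\le1$. Let $S$ be non-empty. From each position of $S$ the
chain reaches GOAL within $n$ moves with positive probability, so all row sums
of $P_S^n$ are less than $1$. Hence $I-P_S$ is invertible, with inverse
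$I+P_S+P_S^2+\cdots$. For $k\in S$, the cofactor formula for the inverse gives
\[
\frac{D(S\setminus\{k\})}{D(S)}=\bigl(I+P_S+P_S^2+\cdots\bigr)_{kk}\;\ge\;1,
\]
and the claim follows by induction on $|S|$.

Outside $U$, all values are $0$ except for $v_0=1$. The remaining values satisfy
\[
v_k-\sum_{j\in U}P_{kj}v_j=P_{k0}\qquad(k\in U).
\]
Multiply by $2$ those equations for which $k$ is a coin toss position. All
coefficients and right hand sides are now integers, and the determinant of the
system is $q=2^{|U\cap V_R|}D(U)$. So $q$ is an integer, and $1\le q\le2^r$ by
the claim. By Cramer's rule, $qv_k$ is an integer for every $k\in U$.
\end{proof}

\section{Conclusions}

We have seen that the time bound of Ibsen-Jensen and Miltersen, and indeed the
smaller bound $O(2^rn)$, follows from monotonicity and a bound on the common
denominator of the values. As in their theorem, all coins are assumed to be
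fair.

Ibsen-Jensen and Miltersen remark that their algorithm cannot finish early on
easy instances, since its number of iterations is set beforehand.
Algorithm~\ref{alg:count} can be made to do so. Call a round \emph{exact} if, at
its end, $x_k=F_k(x)$ for all $k\in V_R$.

\begin{proposition}
Let $q$ be the least common denominator of the values. The first exact round is
round $q$, and it ends with $x=qv$. Stopping there solves the game in time
$O(qn)$.
\end{proposition}

\begin{proof}
By the proof of Theorem~\ref{thm:main}, round $q$ ends with $x=qv$, so it is
exact. Now consider the end of any exact round $N$, and put $e=x-Nv\ge0$. It
suffices to show that $e=0$, for then $Nv$ is integral and $N\ge q$.

Suppose that $e$ has a positive maximum, attained precisely on the set $S$.
Subtract $1$ from the entries of $x$ in $S$, and call the result $y$. This is a
non-negative integer vector with $y_0=N$. We show that $y_k\ge F_k(y)$ for all
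$k\ge1$, which contradicts Lemma~\ref{lem:ceiling}. For $k\notin S$ this follows
from $y_k=x_k$ and $y\le x$. If $k\in S$ is a coin toss position, then $e_k$ is
the average of $e_{k'}$ and $e_{k''}$, so both successors lie in $S$ and
$y_k=F_k(y)$. Finally, let $k\in S$ belong to a player, and let $j$ be a
successor with $v_j\le v_k$. Then $x_j=Nv_j+e_j\le x_k$, with strict inequality
if $j\notin S$, and so $y_j\le y_k$. By Lemma~\ref{lem:least}, this applies to
both successors if $k\in V_1$ and to at least one if $k\in V_2$.
\end{proof}

For example, all values in the extremal game of \cite{IM} are $1$, so that game
is solved in a single round.

\end{document}
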